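\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{qn}[theorem]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\bS}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\JJ}{\mathcal J}
\newcommand{\PP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Combining polynomials and Fuchsian lattices]{Combining polynomials and arbitrary Fuchsian lattices via orbit equivalence}
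\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every Fuchsian lattice and every $d\geq2$, a quasisymmetric homeomorphism of the circle carries the grand orbits of $z^d$ onto the orbits of the lattice. Hence all Fuchsian lattices are topologically orbit equivalent. Each of them can be conformally mated with every polynomial with connected Julia set, by means of a circle map with countably many M\"obius pieces. We also determine which lattices can be handled with finitely many pieces. A lattice admits a mateable map in the sense of Mj and Mukherjee if and only if it has a cusp, and it then admits one of every degree. For a cocompact lattice, orbit equivalence must fail on at least one orbit, and can be made to fail on exactly one.
\end{abstract}

\maketitle

\section{Introduction}

Fatou expected the iteration of rational maps and the theory of Kleinian groups to become parts of one subject, and Sullivan's dictionary \cite{Sul85} made the parallel between them precise. A mating realizes this parallel inside a single holomorphic dynamical system. Bullett and Penrose \cite{BP94} built the first examples, as algebraic correspondences. This paper concerns the single-valued version proposed by Mj and Mukherjee \cite{MM23}.

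In their framework a Fuchsian lattice $\Gamma\subset\mathrm{Aut}(\D)$ is replaced by a continuous map $A:\bS^1\to\bS^1$ that is \emph{orbit equivalent} to it:
$$\Gamma x=\{y: A^m(y)=A^n(x)\text{ for some }m,n\geq0\}\quad\text{for every }x\in\bS^1 .$$
The right-hand side is the \emph{grand orbit} of $x$. The map $A$ is \emph{mateable} if, moreover, it is conjugate to $z^d$, has finitely many M\"obius pieces, and satisfies two regularity conditions recalled in Section~\ref{sec-regular}. An extension of $A$ into the disk is then glued to the filled Julia set of a polynomial of degree $d$.

\begin{qn}\label{qn-main}
Which lattices admit mateable maps, and of which degrees? With which polynomials can they be mated? When does a homeomorphism of $\bS^1$ carry the orbits of one lattice onto those of another?
\end{qn}

In \cite[Theorem A]{MM23}, punctured sphere groups, with at most two cone points of order two, are mated with polynomials from principal hyperbolic components of particular degrees. More genus zero orbifolds and many more polynomials are treated in \cite{MM25,LLM24}. The closest earlier work is the recent paper of Luo, Mj and Mukherjee \cite[Theorems A and B]{LMM26}. They treat all lattices except those of the compact sphere with three cone points and the compact torus with one cone point. For each they find a piecewise M\"obius covering, of some degree depending on $\Gamma$, that is orbit equivalent to $\Gamma$ on a set of full measure. They obtain orbit equivalence everywhere when $\Gamma$ is torsion-free and has a cusp. They mate these maps with hyperbolic polynomials when there is a cusp, and with arbitrary polynomials otherwise (Julia sets being connected throughout).

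Our first theorem covers every signature and every degree, and reduces the exceptional set to at most one orbit.

\begin{thmx}\label{thmA}
Let $\Gamma$ be a Fuchsian lattice and $d\geq2$. There is a piecewise Fuchsian Markov map $A$ of degree $d$, whose pieces generate $\Gamma$ and which has no asymmetrically hyperbolic periodic break-point, such that the following hold.
\begin{enumerate}
\item If $\Gamma$ has a cusp, then $A$ is orbit equivalent to $\Gamma$, and hence mateable.
\item If $\Gamma$ is cocompact, then one $\Gamma$-orbit is the union of two grand orbits of $A$, and every other $\Gamma$-orbit is a single grand orbit.
\end{enumerate}
\end{thmx}

Part (2) is optimal by the next result, which settles a problem left open in \cite[Remark 1.2]{LMM26}.

\begin{thmx}\label{thmB}
No continuous self-map of $\bS^1$ with finitely many analytic pieces is orbit equivalent to a cocompact lattice.
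\end{thmx}

Thus \emph{a lattice admits a mateable map if and only if it has a cusp}. The obstruction disappears when the pieces are allowed to accumulate at finitely many points. We call such maps \emph{countably piecewise $\Gamma$}. The same freedom also removes the parabolic behavior caused by cusps.

\begin{thmx}\label{thmC}
Let $\Gamma$ be a Fuchsian lattice and $d\geq2$. There is a countably piecewise $\Gamma$ covering of $\bS^1$ that is orbit equivalent to $\Gamma$ and quasisymmetrically conjugate to $z^d$. In particular, any two Fuchsian lattices are topologically orbit equivalent, by a quasisymmetric homeomorphism.
\end{thmx}

This solves the classification problem posed at the end of \cite{MM23}. Topological orbit equivalence was known among punctured sphere groups \cite[Theorem 8.7]{MM23}, and more generally among torsion-free lattices with cusps \cite[Corollary 1.1]{LMM26}. Since the conjugacy in Theorem~\ref{thmC} is quasisymmetric, it gives matings with no restriction on the lattice or the degree (see Definition~\ref{def-mating}).

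\begin{thmx}\label{thmD}
Let $\Gamma$ be any Fuchsian lattice and $P$ any polynomial of degree $d\geq2$ with connected Julia set. The map of Theorem~\ref{thmC} can be conformally mated with $P$. So can the map of Theorem~\ref{thmA}, provided that $\Gamma$ is cocompact or $P$ is hyperbolic.
\end{thmx}

Section~\ref{sec-germs} collects ways of changing a map without changing its orbits. Theorems~\ref{thmA}--\ref{thmD} are proved in Sections~\ref{sec-exist}--\ref{sec-mating} respectively.

Several ideas come from elsewhere. Our initial codings are variants of those of Bowen and Series \cite{BS79}. Replacing a map by an iterate on part of the circle appears in \cite[Lemma 8.6]{MM23}, where it is credited to a referee, and is used in \cite{LMM26} to remove discontinuities. Comparing maps through their groupoids follows the theory of continuous orbit equivalence \cite{MaMa14}. Return words are taken from Durand \cite{Dur98}, and Lemma~\ref{lem-splice} adapts Lindenbaum's theorem on order types (see \cite{Ros82}). Proposition~\ref{prop-absorb} is a circle analog of the absorption theorem of \cite{GMPS08}. The surgeries in Section~\ref{sec-mating} follow \cite{DH85,LMMN,MM23,LMM26}.

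\section{Germs and orbit equivalence}\label{sec-germs}

Throughout, $\Gamma$ is a Fuchsian lattice, possibly with torsion. All coverings and conjugacies preserve orientation. We identify $z^d$ with $m_d(x)=dx$ on $\R/\Z$.

\subsection{Regular maps}\label{sec-regular}
A continuous map from a closed arc, or from $\bS^1$, to $\bS^1$ is \emph{piecewise $\Gamma$} if its domain is a finite union of closed arcs on each of which it agrees with an element of $\Gamma$. A continuous circle map is \emph{countably piecewise $\Gamma$} if it is piecewise $\Gamma$ on every closed arc that misses a certain finite set.

\begin{defn}
A circle covering is \emph{regular} if it is conjugate to some $m_d$ with $d\geq 2$, it has a finite Markov partition on each arc of which it is M\"obius, and its left and right multipliers agree at every periodic point. For model maps on $\R/\Z$, `M\"obius' refers to the real coordinate. A cycle is \emph{parabolic} if its multiplier is $1$.
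\end{defn}

In the language of \cite[\S2.1]{MM23}, a regular piecewise $\Gamma$ map is a piecewise Fuchsian Markov map with no asymmetrically hyperbolic periodic break-point. It is \emph{mateable} if it is orbit equivalent to the group generated by its pieces. As in that definition, the partition is part of the data and need not be minimal.

We use the following special case of \cite[Theorem 4.9]{LMMN}; see also \cite[Theorem 1.1]{LN24}. The complex neighborhoods required there are the round disks orthogonal to the circle over the arcs of a fine common Markov partition.

\begin{theorem}\label{thm-qs}
A conjugacy between two regular maps that induces a bijection between their parabolic cycles is quasisymmetric.
\end{theorem}

\subsection{Germs}
A \emph{sided point} is a symbol $x^+$ or $x^-$, standing for the side $[x,x+\varepsilon)$ or $(x-\varepsilon,x]$ of $x$. The sided points of an arc $[x,y]$ are $x^+$, $y^-$, and both sides of its interior points. These sets form a basis of a compact Hausdorff topology on the set $\mathbf S$ of sided points of $\bS^1$.

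A \emph{germ} at $x^\pm$ is the germ of an increasing homeomorphism defined on that side of $x$. A \emph{groupoid} is a set of germs that contains the identity germs and is closed under inversion and composition. By compactness, a continuous map all of whose germs come from $\Gamma$ is piecewise $\Gamma$.

A piecewise increasing, piecewise continuous map $f$ acts on sided points. We write $\GG(f)$ for the groupoid generated by its germs. It consists of the germs $f^{-n}\circ f^m$ from $\xi$ to $\eta$, where $f^m(\xi)=f^n(\eta)$. Its orbits are the grand orbits of $f$. Its isotropy group at $\xi$ is trivial unless $\xi$ is preperiodic, and at a periodic point it is generated by the return germ.

\begin{lemma}\label{lem-exchange}
Suppose that $f_1=f_2$ outside a set $U$ of sided points, and let $\GG_0$ be generated by their germs outside $U$. If each germ of $f_2$ on $U$ is the germ of $f_1$ followed by an element of $\GG_0$, then $\GG(f_1)=\GG(f_2)$.
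\end{lemma}
\begin{proof}
Each groupoid contains $\GG_0$, and hence the generators of the other.
\end{proof}

Given a groupoid, we write $I\cong J$ if there is an increasing homeomorphism between the compact intervals $I$ and $J$ with all its germs in the groupoid.

\begin{lemma}\label{lem-splice}
Suppose that $J$ has an initial segment $\cong I$. Then $J\cong I$ in each of the following cases:
\begin{enumerate}
\item $I$ has a final segment $\cong J$;
\item $I$ has a subinterval $\cong J$, and $J$ has a final segment $\cong I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I=[a,b]$. In case (1) we may assume that $J=[a',b]\subset I$. The given map $\phi$ of $I$ onto an initial segment of $J$ has a fixed point $z$. Use $\phi$ on $[a,z]$ and the identity on $[z,b]$.

In case (2) assume that $J=[a',b']\subset I$, with final segment $[c,b']\cong I$. By (1), $[a',b]\cong I$ and $[c,b]\cong I$. Thus $[c,b]\cong[c,b']$, and adding the identity on $[a',c]$ gives $[a',b]\cong J$.
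\end{proof}

\begin{lemma}\label{lem-arcs}
Let $[p,q]$ and $[p',q']$ be proper arcs of $\bS^1$ with $p'\in\Gamma p$ and $q'\in\Gamma q$. There is a piecewise $\Gamma$ homeomorphism from the first onto the second.
\end{lemma}
\begin{proof}
Choose $g_1,g_2\in\Gamma$ with $g_1p=p'$ and $g_2q=q'$. Choose $p<p_1<q_1<q$ so close to the ends that $g_1[p,p_1]$ and $g_2[q_1,q]$ are disjoint subarcs of $[p',q']$. Fixed point pairs of hyperbolic elements are dense in $\bS^1\times\bS^1$. So some $\gamma\in\Gamma$ has its repelling point in $(p,p_1)$ and its attracting point in $(g_2q_1,q')$. After passing to a power, $t=\gamma^{-1}p'\in(p,p_1)$ and $\gamma[p_1,q]\subset(g_2q_1,q')$. Then $\gamma$ maps $[t,q]$ into $[p',q']$. By the intermediate value theorem it agrees with $g_1$ at some $u\in(t,p_1)$, and with $g_2$ at some $v\in(q_1,q)$. Use $g_1,\gamma,g_2$ on $[p,u],[u,v],[v,q]$.
\end{proof}

\begin{lemma}\label{lem-dense}
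A circle covering $A$ of degree $d\geq2$ with a dense grand orbit is conjugate to $m_d$.
\end{lemma}
\begin{proof}
There is a monotone semi-conjugacy from $A$ to $m_d$, and $A$ maps each of its fibers homeomorphically onto a fiber. A grand orbit meets a fiber that is not preperiodic at most once. It meets a periodic fiber in at most one orbit of the return homeomorphism. Density therefore forces every fiber to be a point.
\end{proof}

\subsection{Changing the degree}

\begin{prop}\label{prop-degree}
Let $d,e\geq2$, and let $A$ be conjugate to $m_d$. There is a covering $A_1$, conjugate to $m_e$, with $\GG(A_1)=\GG(A)$. If the first conjugacy is quasisymmetric, so is the second.
\end{prop}
\begin{proof}
It suffices to find, for $d\geq3$, a quasisymmetric homeomorphism conjugating $\GG(m_d)$ to $\GG(m_2)$. Put $u=\frac1{d(d-1)}$ and $J=[u,u+\frac1{d-1}]$, and define
$$S(x)=dx\ \text{ on } J,\qquad S(x)=x+\tfrac1d\ \text{ off } J .$$
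The formulas agree modulo $1$ at both ends of $J$, and $S$ is a covering of degree two. The rotation by $1/d$ is a branch of $m_d^{-1}\circ m_d$, so $\GG(S)\subset\GG(m_d)$. As $|J|>1/d$, every sided point enters $J$ after finitely many rotations. Hence each germ of $m_d$ is a germ of an iterate of $S$, and $\GG(S)=\GG(m_d)$.

By Lemma~\ref{lem-dense}, $S$ is conjugate to $m_2$. The ends of $J$ are rational, so they have nontrivial isotropy and are preperiodic under $S$. Thus $S$ is Markov. At a periodic point of $S$, the two return germs are the repelling generators of the isotropy groups of $\GG(m_d)$ on the two sides. They therefore have the same slope, which exceeds $1$. Now apply Theorem~\ref{thm-qs}.
\end{proof}

\section{Mateable maps for Fuchsian lattices}\label{sec-exist}

We first encode $\Gamma$ by a discontinuous map on several arcs. We then reduce the number of arcs to one, and close this arc up to a circle.

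\subsection{Substitutions}

\begin{defn}
A \emph{substitution} consists of a finite alphabet, a proper closed arc $I_a\subset\bS^1$ for each letter $a$, and a nonempty word $\sigma(a)=a_1\cdots a_k$ for each $a$. In addition, $I_a$ is divided into $k$ consecutive arcs, and these are mapped onto $I_{a_1},\dots,I_{a_k}$ by piecewise $\Gamma$ homeomorphisms.
\end{defn}

This defines a self-map $f$ of the set $X$ of sided points of $\bigsqcup I_a$. For a word $w$, let $I_w$ be the interval obtained by placing the arcs of its letters end to end, so that $f$ maps $I_a$ onto $I_{\sigma(a)}$. A word is \emph{legal} if it occurs in some $\sigma^n(a)$. In a legal word, endpoints that are placed together lie in one $\Gamma$-orbit.

We call $f$ \emph{separating} if the mesh of the subdivision of $I_a$ by $\sigma^n(a)$ tends to zero for each $a$. We call $f$ \emph{full} if, at each $\xi\in X$, the groupoid $\GG(f)$ contains the whole $\Gamma$-stabilizer of the underlying point. It is enough to check this at one point of each grand orbit. Fullness implies that points with nontrivial stabilizer are preperiodic. Finally, for $\xi\in\mathbf S$ let $\nu_f(\xi)$ be the number of grand orbits of $f$ lying over $\Gamma\xi$. It is at least $1$, as $\Gamma$-orbits are dense.

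We use two operations repeatedly. The first is restriction to a $\sigma$-invariant set of letters. The second is \emph{expansion}: an occurrence of a letter $b\neq a$ in $\sigma(a)$ is replaced by $\sigma(b)$, and $f$ is replaced by $f^2$ on the corresponding arc. Expansion preserves $\GG(f)$ by Lemma~\ref{lem-exchange}. Both operations preserve fullness and separation, and neither increases $\nu_f$.

\subsection{A substitution for every lattice}

\begin{prop}\label{prop-initial}
There is a full separating substitution $f$ with the following property. If $\Gamma$ has a cusp, then $\nu_f\equiv1$. If $\Gamma$ is cocompact, then there is a hyperbolic fixed point $z$ such that $\nu_f(z^+)\leq2$ and $\nu_f=1$ off $\Gamma z^+$.
\end{prop}
\begin{proof}
In both cases we produce a set $\EE$ on which $\Gamma$ acts freely with finitely many orbits, an arc $I_e$ for each $e\in\EE$, and, for each sided point $\xi$ of $I_e$, a \emph{successor} $e'\in\EE$ with $\xi\in I_{e'}$. These data will be equivariant, and $e'$ will be a step function of $\xi$. Repeatedly taking successors gives the \emph{path} from $e$ to $\xi$. Two paths to $\xi$ \emph{merge} if they have a common term.

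Choose orbit representatives $e_1,\dots,e_k$. Let $f$ send $\xi\in I_{e_i}$ to $g^{-1}\xi\in I_{e_j}$ when the successor is $ge_j$. Then $\nu_f(\xi)$ is at most the number of classes of merging paths to $\xi$. Also, $f$ is full provided that the paths from $e$ and $\gamma e$ to $\xi$ merge whenever $\gamma\xi=\xi$.

\smallskip
\noindent\textbf{Case 1: $\Gamma$ has a cusp.} There is a locally finite $\Gamma$-invariant tessellation of $\D$ by finite-sided ideal polygons with parabolic vertices, having finitely many orbits of edges. (Apply \cite{EP88} to a torsion-free subgroup of finite index and a $\Gamma$-invariant family of horoballs.) Let $\EE$ be the set of half-planes bounded by edges, and $I_e$ the ideal boundary of $e$. The action is free, since only the identity fixes two parabolic points. Removing from $e$ the polygon adjacent to its boundary leaves at least two half-planes. The successor is the one whose arc contains $\xi$. This gives a substitution, which is separating by local finiteness.

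Consider paths from $e$ and $\tilde e$ to $\xi$. Edges do not cross, so a sufficiently small term of the second path is contained in $e$. It is then obtained from $e$ by repeated subdivision, and belongs to the first path. Thus all paths to $\xi$ merge.

\smallskip
\noindent\textbf{Case 2: $\Gamma$ is cocompact.} The geodesic flow has a dense orbit, and its periodic orbits are dense. So some oriented closed geodesic is $\varepsilon$-dense in the unit tangent bundle. Call its lifts \emph{walls}, and let $\HH$ be the set of closed half-planes to the left of walls. The walls are locally finite. For small $\varepsilon$, every geodesic is crossed almost orthogonally, in both directions, near each of its points. Hence each point of $\bS^1$ has arbitrarily small neighborhoods in $\overline\D$ that are complements of closures of members of $\HH$. Also, the crossing points of walls, called \emph{vertices}, cut the walls into compact oriented edges. Let $\EE$ be the set of these edges. For $e$ on the wall of $H$, let $I_e$ be the ideal boundary of $H$.

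Fix $\xi=x^\pm$, and let $\HH_\xi$ consist of the $H\in\HH$ whose ideal boundary contains $\xi$. For a vertex $v$ on the wall of some member of $\HH_\xi$, put
$$K(v)=\bigcap\{H\in\HH_\xi: v\in H\}.$$
Near $v$ this is a sector of angle in $(0,\pi]$. In the Klein model its closure is a convex body that meets $\bS^1$ exactly at $x$. Let $\Pi(v)$ be its counterclockwise boundary arc from $v$ to $x$. This is an infinite path of edges in $\EE$. If $e$ ends at $v$ and $\xi\in I_e$, define the successor to be the first edge of $\Pi(v)$. It depends only on the position of $\xi$ relative to the finitely many walls through $v$.

We claim that the subsequent successors trace out $\Pi(v)$. Let $w\neq v$ be a vertex of $\Pi(v)$, and $e''$ the edge of $\Pi(v)$ leaving it. Since $K(w)\subset K(v)$, it is enough to show that $e''\subset K(w)$. Suppose that some $H\in\HH_\xi$ contains $w$ and misses a point $u\in e''$. Then $v\notin H$, because $u\in K(v)$. The points $v,w,u,x$ lie in this order on a convex curve, so the chords $[v,u]$ and $[w,x]$ meet. But the first is disjoint from $\overline H$ and the second lies in $\overline H$. This proves the claim. In particular, every path to $\xi$ converges to $x$.

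Now compare two such vertices $v,v'$. The half-planes defining $K(v)$ and $K(v')$ are the same, with finitely many exceptions. Each exception contains a neighborhood of $x$, unless $x$ is an endpoint of its wall. At most one $H\in\HH_\xi$ has $x$ as an endpoint, since axes of $\Gamma$ with a common endpoint coincide. Thus $K(v)=K(v')$ near $x$, and the paths merge, unless this $H$ exists and contains exactly one of $v,v'$. The stabilizer of $x$ preserves $H$. Hence $f$ is full and $\nu_f\leq2$.

Suppose that $v'\in H$, $v\notin H$, and that $x$ is the initial point of the wall of $H$. Near $x$ we have $K(v')=K(v)\cap H$, so the wall cuts the interior of $K(v)$ along a chord starting at $x$. The counterclockwise boundary arc from the other end of this chord to $x$ lies to the left of the wall, that is, in $H$. Thus a tail of $\Pi(v)$ is a tail of $\Pi(v')$, and the paths again merge. The only remaining case is that $x$ is the terminal point of the wall of $H$, and then $\xi=x^+$. These sided points form a single orbit $\Gamma z^+$.

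Finally, the ends of the steps of $f$ are endpoints of walls. By fullness, their sides have finite forward orbits. Cutting the arcs $I_{e_i}$ at all points of these orbits turns $f$ into a substitution. It is separating because a path determines $x$.
\end{proof}

\subsection{Return words}

\begin{prop}\label{prop-return}
Let $f$ be a full separating substitution. There is a full substitution $\tilde f$, with words $\tau(r)$, such that
$$\nu_{\tilde f}(x^\pm)\leq\nu_f(x^+)\,\nu_f(x^-)\quad\text{for all }x\in\bS^1,$$
and such that all the $\tau(r)$ have length at least two, begin with the same letter $\alpha$, and end with the same letter $\omega$.
\end{prop}
\begin{proof}
\noindent\textbf{Step 1: Normalization.} Let $\lambda(a)$ and $\rho(a)$ be the first and last letters of $\sigma(a)$. Separation excludes cycles of one-letter words, so expansions make every word have length at least two. If $a$ lies in a $\lambda$-cycle of length $k$, expand the first letter of $\sigma(a)$ a total of $k-1$ times. This replaces the cycle by the fixed letter $a$, and does not change $\rho$. In this way we arrange that all cycles of $\lambda$ and $\rho$ are fixed letters.

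Now restrict to a minimal invariant set of letters. Each letter leads to every other, and some letter occurs in its own word. Hence each legal word occurs in $\sigma^n(c)$ for all $c$ and all large $n$. Iterating a legal two-letter word yields a legal word $ba$ with $\rho(b)=b$ and $\lambda(a)=a$. It occurs in every sufficiently long legal word.

\smallskip
\noindent\textbf{Step 2: The new substitution.} A \emph{return word} is a word $r$ that begins with $a$, ends with $b$, does not contain $ba$, and for which $bra$ is legal. There are finitely many, and they are our new letters. By Lemma~\ref{lem-arcs} and density of orbits, each $I_r$ can be identified with a proper arc by a piecewise $\Gamma$ map. Cutting $\sigma(r)$ in the middle of each occurrence of $ba$ writes it as a product $\tau(r)$ of return words. This defines a separating substitution $\tilde f$ on a space $\tilde X$. The projection $\pi:\tilde X\to X$ has germs in $\Gamma$, and $\pi\circ\tilde f=f\circ\pi$.

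\smallskip
\noindent\textbf{Step 3: Fibers of $\pi$.} Let $\xi\in I_r$ and $\eta\in I_s$ have the same projection, lying in $I_c$. We claim that $\tilde f^n(\xi)=\tilde f^n(\eta)$ for large $n$ in each of the following cases:
\begin{itemize}
\item the projection is a side of an interior point of $I_c$;
\item it is the left end of $I_c$, and the letters preceding these occurrences of $c$ in $bra$ and $bsa$ have the same eventual image under $\rho$;
\item the symmetric condition holds at the right end.
\end{itemize}
Indeed, $\tilde f^n(\xi)$ is determined by $f^n(\pi\xi)$ together with the surrounding letters of $\sigma^n(bra)$, out to the nearest occurrence of $ba$ on each side. In the first case, separation puts both occurrences inside $\sigma^n(c)$ for large $n$. In the second, $\sigma^n(c)$ contains $ba$, and the images of the two preceding letters have a common suffix that contains $ba$.

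Thus a grand orbit of $\tilde f$ over $\Gamma x^+$ is determined by its projection and, if that projection contains a left end, by the $\rho$-fixed letter that eventually precedes it. The right ends of these letters are distinct fixed points of $f$ over $\Gamma x^-$. There are at most $\nu_f(x^-)$ of them, which gives the inequality for $x^+$. The argument for $x^-$ is symmetric.

Next let $\xi\in\tilde X$ have nontrivial stabilizer. After iterating, $\pi\xi$ is periodic, of period $k$ say. The pair $\xi,\tilde f^k(\xi)$ falls under one of the three cases: at a left end, $k=1$ and the preceding letter is replaced by its $\rho$-image. So $\tilde f^k$ fixes an iterate of $\xi$. Its germ there is conjugate by $\pi$ to a return germ of $f$, and hence generates the stabilizer. Thus $\tilde f$ is full.

\smallskip
\noindent\textbf{Step 4: First and last letters.} Each $\sigma^n(r)$ begins with $\sigma^m(a)$ and ends with $\sigma^m(b)$ for all $m\leq n$. Hence there are return words $\alpha,\omega$ with which all $\tau^n(r)$ begin and end for large $n$. They are the only periodic letters of the first-letter and last-letter maps of $\tau$ respectively, and expansions preserve this property. Make all words have length at least two, as in Step 1. Then expand first letters other than $\alpha$, and last letters other than $\omega$, until none remain.
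\end{proof}

\subsection{From substitutions to circle maps}

\begin{prop}\label{prop-circle}
Let $\tilde f$ be as in Proposition~\ref{prop-return}. There is a full piecewise $\Gamma$ covering $A$ of $\bS^1$, of degree at least two, with $\nu_A\leq\nu_{\tilde f}$.
\end{prop}
\begin{proof}
We remove letters one at a time. At each stage, $\cong$ refers to the groupoid generated by the germs of the current map on $I_\alpha$ alone. In particular, $I_\alpha\cong I_{\tau(\alpha)}$.

Suppose that $r\neq\alpha$ and $I_{\tau(r)}\cong I_\alpha$. Follow the map $I_r\to I_{\tau(r)}$ by this equivalence, so that the new word of $r$ is $\alpha$. By Lemma~\ref{lem-exchange}, the groupoid of the substitution does not change. Now expand every occurrence of $r$, and restrict to the other letters. The effect on the words is to replace $r$ by $\alpha$. Fullness is preserved, and $\nu$ does not increase.

If $\omega\neq\alpha$, expand the last letter of $\tau(\alpha)$. Then $\tau(\omega)$ is a suffix of $\tau(\alpha)$ and begins with $\alpha$. By Lemma~\ref{lem-splice}(1), we can remove $\omega$. Now every word begins and ends with $\alpha$.

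If $\tau(\alpha)$ contains a letter $r\neq\alpha$, expand one occurrence of it. Then $\tau(r)$ is a subword of $\tau(\alpha)$, and by Lemma~\ref{lem-splice}(2) we can remove $r$. All words still begin and end with $\alpha$. After finitely many steps, $\tau(\alpha)=\alpha^k$ with $k\geq2$, and we restrict to the letter $\alpha$.

Since $\alpha\alpha$ is legal, the ends of $I_\alpha$ lie in one $\Gamma$-orbit. Cut $I_\alpha$ and $\bS^1$ into two arcs each, at points of this orbit. Lemma~\ref{lem-arcs} then identifies $I_\alpha$, with its ends glued, with $\bS^1$ by a piecewise $\Gamma$ map. The substitution becomes a continuous covering of degree $k$.
\end{proof}

\begin{lemma}\label{lem-regular}
A full piecewise $\Gamma$ covering that is conjugate to $m_d$ is regular. Its parabolic cycles are its cycles of parabolic fixed points of $\Gamma$.
\end{lemma}
\begin{proof}
A point where two different pieces $g_1,g_2$ meet is fixed by $g_2^{-1}g_1$, and so is preperiodic. The forward orbits of these points, pulled back sufficiently often, give a Markov partition. At a periodic point, both return germs are repelling generators of the stabilizer. They coincide if the stabilizer is hyperbolic, and both have derivative $1$ if it is parabolic.
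\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Apply Propositions~\ref{prop-initial}, \ref{prop-return} and~\ref{prop-circle} in turn. For the resulting covering $A$, the orbit $\Gamma x$ is the union of $\nu_A(x^+)$ grand orbits. This number is $1$, except that it may be $2$ on $\Gamma z$ in the cocompact case. By Theorem~\ref{thmB}, which is proved independently below, it is then exactly $2$.

By Lemma~\ref{lem-dense}, $A$ is conjugate to a power map. By Proposition~\ref{prop-degree}, we can change its degree to $d$ without changing $\GG(A)$. The new map is again piecewise $\Gamma$ and full, so it is regular. Looking at an orbit with trivial stabilizer shows that its pieces generate $\Gamma$.
\end{proof}

\section{Non-existence of mateable maps for cocompact lattices}\label{sec-obstruction}

We show that orbit equivalence would express each element of $\Gamma$ through finitely many branches of the maps $A^{-n}\circ A^m$. (This property is called finite presentability in \cite{LMM26}, where it is studied for the maps constructed there.) It would follow that $\Gamma$ is quasi-isometric to a tree.

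\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose that $A$ is such a map. Each piece agrees with some element of $\Gamma$ on an uncountable set, so $A$ is piecewise $\Gamma$ \cite[Lemma 2.4]{MM23}. The groupoid $\GG(A)$ is transitive on every $\Gamma$-orbit in $\mathbf S$. For $g\in\Gamma$, put
$$N_g=\{\xi\in\mathbf S:\text{the germ of $g$ at $\xi$ is not in }\GG(A)\}.$$
This set is closed. It contains no point with trivial stabilizer, so it is countable. Moreover,
\begin{equation}\label{eq-N}
N_{gh}\subset N_h\cup h^{-1}N_g,\qquad N_{g^{-1}}=gN_g.
\end{equation}
Choose $R$ such that the hyperbolic $R$-balls about the points of $\Gamma 0$ cover $\D$. The finite set $\Sigma=\{s\in\Gamma:\dist(0,s0)\leq3R\}$ generates $\Gamma$. Let $N=\bigcup_{s\in\Sigma}N_s$.

\smallskip
\noindent\textbf{Step 1: $N$ is empty.} Otherwise, as $N$ is countable and compact, some Cantor--Bendixson derivative $N^{(\beta)}$ is finite and nonempty. Derivatives commute with homeomorphisms and with finite unions of closed sets. So the sets $N_g^{(\beta)}$ also satisfy \eqref{eq-N}, and $N^{(\beta)}=\bigcup_{s\in\Sigma}N_s^{(\beta)}$. Hence the germs of elements $g$ at points outside $N_g^{(\beta)}$ form a groupoid $\GG'\supset\GG(A)$.

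Take $\xi\in N^{(\beta)}$. Its stabilizer is generated by a hyperbolic element $\gamma$. The elements $g$ with $g^{-1}\xi\in N^{(\beta)}$ form finitely many cosets $\langle\gamma\rangle g$, so the corresponding points $g0$ stay within a bounded distance of the axis of $\gamma$. On a distant equidistant curve of the axis, choose points $y_0,\dots,y_n=\gamma y_0$ with consecutive distances at most $R$. Choose $g_i\in\Gamma$ with $\dist(g_i0,y_i)\leq R$ and $g_n=\gamma g_0$.

Then $g_i^{-1}\xi\notin N^{(\beta)}$ and $g_{i+1}^{-1}g_i\in\Sigma$. So the germ of $g_{i+1}^{-1}g_i$ at $g_i^{-1}\xi$ lies in $\GG'$. The composition of these germs is $g_0^{-1}\gamma^{-1}g_0$, which generates the stabilizer of $g_0^{-1}\xi$. Thus $\GG'$ is transitive on $\Gamma\xi$ and contains a whole stabilizer. It therefore contains every germ of $\Gamma$ on $\Gamma\xi$. This contradicts $\xi\in N^{(\beta)}$.

\smallskip
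\noindent\textbf{Step 2: A tree.} By Step 1 and compactness of $\mathbf S$, there is $n_0$ with the following property: for all $y\in\bS^1$ and $s\in\Sigma$, we have $A^m(y)=A^n(sy)$ for some $m,n\leq n_0$. On an orbit with trivial stabilizer, consider the graph with edges $\{y,sy\}$ and the graph with edges $\{y,A(y)\}$. The ends of any edge of either graph are a bounded distance apart in the other. The first is a Cayley graph of $\Gamma$, and is quasi-isometric to the hyperbolic plane. The second is the connected graph of a function, so it has at most one cycle and is quasi-isometric to a tree. This is impossible.
\end{proof}

\section{Quasisymmetric orbit equivalence}\label{sec-qs}

The map of Theorem~\ref{thmA} falls short of Theorem~\ref{thmC} because of finitely many cycles. These are the two cycles in the exceptional orbit if $\Gamma$ is cocompact, and the parabolic cycles otherwise. We first turn them into fixed points.

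\subsection{A normal form}
For a base $D$ and a digit $e\in\{0,\dots,D-1\}$, let $\phi_e(y)=(y+e)/D$. Its fixed point is $z_e=e/(D-1)$. For a word $w=e_1\cdots e_k$, we write $w.y=\phi_{e_1}\circ\dots\circ\phi_{e_k}(y)$ and $[w]=w.[0,1]$. Powers of digits denote repetition.

\begin{lemma}\label{lem-normal}
Let $A$ be conjugate to a power map, and mark finitely many of its cycles. There is a covering $A_1$ with $\GG(A_1)=\GG(A)$, and a conjugacy of $A_1$ to some $m_D$, under which the grand orbits of the marked cycles become those of fixed points $z_p$, $p\in\PP$. Here $\PP\subset\{2,\dots,D-3\}$, and distinct elements of $\PP$ differ by at least $4$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop-degree}, we may assume that $A=m_d$ with $d\geq6$. Let $x$ lie in a marked cycle of period $k$. After a rotation commuting with $m_d$, we have $x\in(\frac2d,1-\frac2d)$. Let $\ell$ be a large multiple of $k$, and let $V$ be the interval between consecutive multiples of $d^{-\ell}$ that contains $x$. Then $m_d^\ell$ maps $V$ onto $[0,1]$ and fixes $x$. Let $a<a'<b'<b$ be the points of $V$ sent to $\frac1d,\frac2d,1-\frac2d,1-\frac1d$, and put $U=[a,b]$. Thus $x\in(a',b')$.

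For large $\ell$, the interval $U$ lies in $(\frac2d,1-\frac2d)$ and is disjoint from $m_d^j(U)$ for $0<j<k$. It then also contains no marked point or fixed point other than $x$. Let $\GG_0$ be generated by the germs of $m_d$ outside $U$.

We claim that $J\cong[0,1]$, with respect to $\GG_0$, for every interval $J\subset\R$ whose ends are multiples of $d^{-\ell}$. The ends reach $0$ without visiting $U$, and $U$ misses $[0,\frac1d]$ and $[1-\frac1d,1]$. So $J$ has an initial and a final segment $\cong[0,1]$. If $J\subset[0,1]$, the claim follows from Lemma~\ref{lem-splice}(2). In particular, $[0,1]\cong[0,\frac2d]\cong[0,2]$. The general case follows by cutting $J$ at the integers.

Define $A_1=m_d$ off $U$, and $A_1=m_d^k$ on $[a',b']$. The forward images of $a,a',b',b$ are multiples of $d^{-\ell}$. By the claim, on each of $[a,a']$ and $[b',b]$ we can follow $m_d$ by a homeomorphism with germs in $\GG_0$, so that $A_1$ is continuous and wraps this interval at least five times around the circle. By Lemmas~\ref{lem-exchange} and~\ref{lem-dense}, $\GG(A_1)=\GG(A)$ and $A_1$ is conjugate to a power map of larger degree. It fixes $x$, and has at least three new, unmarked fixed points in $U$ on each side of $x$. The other marked cycles and fixed points are undisturbed.

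Repeat this for each marked cycle. Finally, place $0$ at the middle one of three consecutive unmarked fixed points.
\end{proof}

We call the digits in $\PP$ \emph{special}, and the others \emph{ordinary}. For special $p$, let
$$L_p^-=[0,p/D],\qquad L_p^+=[(p+1)/D,1],\qquad L_p=L_p^-\cup L_p^+ .$$
Thus $[p]\setminus\{z_p\}=\bigcup_{k\geq1}p^k.L_p$. Define $\psi_p$ on $L_p$ to be $\phi_{p-1}^{-1}$ on $[z_{p-1},p/D]$, $\phi_{p+1}^{-1}$ on $[(p+1)/D,z_{p+1}]$, and the identity elsewhere. It maps each $L_p^\pm$ homeomorphically onto $[0,1]$, with one break-point $z_{p\pm1}$, which it fixes. Its germs are identities or germs of $m_D$ on intervals $[e]$ with $e$ ordinary.

\subsection{Cocompact lattices: absorbing an orbit}

\begin{prop}\label{prop-absorb}
Let $\PP=\{p,q\}$. There is a covering $B$, quasisymmetrically conjugate to $m_D$, whose grand orbits are those of $m_D$ except that the grand orbits of $z_p$ and $z_q$ are united. Away from $z_p$, the germs of $B$ lie in $\GG(m_D)$.
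\end{prop}
\begin{proof}
Let $\psi=\psi_q^{-1}\circ\psi_p:L_p^\pm\to L_q^\pm$. Put $B=m_D$ off $[p]$, and
$$B(p^{j+1}.y)=q^j.\psi(y)\quad(j\geq0,\ y\in L_p),\qquad B(z_p)=z_q .$$
This maps $[p]$ homeomorphically onto $[0,1]$. So $B$ is a covering of degree $D$, and the assertion about germs is clear.

Write $\sim$ for the grand orbit relation of $B$. Since $B=m_D$ off $[p]$, we have $p^{j+1}.y\sim q^j.\psi(y)\sim\psi(y)\sim y$. Hence $x\sim m_D(x)$ for every $x$. The grand orbits are therefore as stated. By Lemma~\ref{lem-dense}, there is a homeomorphism $h$ with $B\circ h=h\circ m_D$.

The slopes of $B$ lie in $\{1,D,D^2\}$. Its break-points, including $z_p$, lie in $[p]$. Their forward images lie in
$$[q-1]\cup[q]\cup[q+1]\cup\{z_e:e\neq p\},$$
which is at a distance $\delta>0$ from $[p]$. Suppose that $B^n$ is injective on an interval $I$. If $B^i(I)$ and $B^j(I)$ both contain break-points, with $i<j<n$, then $|B^j(I)|\geq\delta$. Such an interval covers the circle in bounded time, so $n-j$ is bounded. Thus all but boundedly many of the $n$ steps are affine. It follows that the slopes of $B^n$ on $I$ differ by a factor at most $C$, independent of $n$ and $I$.

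Let $J,J'$ be short adjacent intervals of equal length. Choose $n$ with $\frac1{4D}\leq D^n|J|\leq\frac14$. Then
$$|h(J)|\big/|h(J')|\leq C\,|h(m_D^nJ)|\big/|h(m_D^nJ')|,$$
which is bounded by uniform continuity of $h^{-1}$. So $h$ is quasisymmetric.
\end{proof}

\subsection{Lattices with cusps: removing parabolic points}
We use a model $M$ with parabolic fixed points at the $z_p$, $p\in\PP$. Put $M=m_D$ on $[e]$ for $e$ ordinary. On $[p]$, in the coordinate $t=x-z_p$, put $M(t)=t/(1-c_\pm|t|)$ for $\pm t\geq0$. The constants $c_\pm>0$ are chosen so that $[p]$ is mapped onto $[0,1]$. The map $M$ lengthens every interval, so its semi-conjugacy to $m_D$ has no longest nondegenerate fiber, and is a conjugacy. Thus $M$ is regular.

This conjugacy is not quasisymmetric, and we need a different homeomorphism.

\begin{prop}\label{prop-cusp}
There is a quasisymmetric homeomorphism $h$, fixing each $z_p$, that carries the grand orbits of $M$ onto those of $m_D$. Away from the $z_p$, the germs of $h^{-1}\circ m_D\circ h$ lie in $\GG(M)$.
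\end{prop}

The homeomorphism will conjugate two maps of infinite degree, $T_1$ derived from $M$ and $T_2$ derived from $m_D$. Both fix the $z_p$, and both equal $m_D$ on $[e]$ for $e$ ordinary. For each map, either side of $z_p$ in $[p]$ is divided into a sequence of intervals converging to $z_p$. These intervals and the ordinary $[e]$ are the \emph{tiles}. Each tile is mapped increasingly onto $[0,1]$.

\smallskip
\noindent\textbf{The map $T_1$.} Let $\mu_p=(M|_{[p]})^{-1}$. The tiles in $[p]$ are the intervals $\mu_p^k(L_p^\pm)$, $k\geq1$, and $T_1(\mu_p^k(y))=\psi_p(y)$.

\smallskip
\noindent\textbf{The map $T_2$.} We need two auxiliary maps for each special digit $q$. Let $\kappa:[0,1]\to[0,2]$ equal $Dy$ on $[0,z_1]$ and $y+1$ on $[z_1,1]$. Let
$$\chi_q:L_q^\pm\to L_q^\pm\cup q.L_q^\pm$$
be the increasing homeomorphism obtained by following $\kappa\circ\psi_q$ with $\psi_q^{-1}$ on one half of $[0,2]$, and with $\phi_q\circ\psi_q^{-1}$ on the other, each half being identified with $[0,1]$. Its slopes lie between $D^{-2}$ and $D^2$. For $r\geq1$, define a homeomorphism $\theta_{q,r}:[q^r]\to[0,1]$ by
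$$\theta_{q,r}=\mathrm{id}\ \text{ on }[q^{2r}],\qquad \theta_{q,r}(q^{r+i}.y)=q^{2i}.\chi_q(y)\quad(0\leq i<r,\ y\in L_q).$$
It is essential that $\theta_{q,r}$ leaves long runs of $q$ untouched. Its slope is at least $1/D$, and is comparable to $\max(1,D^{2r}|x-z_q|)$, uniformly in $r$.

The intervals $p.L_p^\pm$ are tiles, with $T_2(p.y)=\psi_p(y)$. For $k\geq2$, the tiles in $p^k.L_p$ are the intervals $[p^kw]$, where $w$ has length $\lfloor k/2\rfloor$ and does not begin with $p$. On them:
\begin{itemize}
\item if $w$ ends in an ordinary digit, then $T_2(p^kw.y)=y$;
\item if $w=vq^r$, with $q$ special and $r\geq1$ maximal, then $T_2(p^kv.y)=\theta_{q,r}(y)$ for $y\in[q^r]$.
\end{itemize}

\begin{lemma}\label{lem-tile-orbits}
The germs of $T_1$ away from the $z_p$ generate the same groupoid as the germs of $M$ away from the $z_p$. The same holds for $T_2$ and $m_D$. In particular, $T_1$ and $T_2$ have the same grand orbits as $M$ and $m_D$ respectively.
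\end{lemma}
\begin{proof}
Let $Y_k$ be the union of the ordinary $[e]$ and the sets $q^j.L_q$ with $q$ special and $1\leq j\leq k$. Let $\GG_k$ be generated by the germs of $m_D$ on $Y_k$. These germs delete a first digit that is either ordinary or starts a run of length at most $k$. We claim that on $p^k.L_p$, each germ of $T_2$ is the germ of $m_D$ followed by an element of $\GG_{k-1}$.

For $k=1$, this holds because the germs of $\psi_p$ lie in $\GG_0$. For $k\geq2$, the first application of $m_D$ leaves a run of $k-1$ digits $p$, which can be deleted in $\GG_{k-1}$. The word $w$ in the first case, and $v$ in the second, can also be deleted in $\GG_{k-1}$. Indeed, it has length less than $k$, and none of its special runs continues into $y$. Finally, the germs of $\chi_q$ lie in $\GG_1$, so those of $\theta_{q,r}$ lie in $\GG_{2r-1}\subset\GG_{k-1}$. This proves the claim.

By induction, $\GG_k$ is also generated by the germs of $T_2$ on $Y_k$. Let $k\to\infty$. The same induction applies to $T_1$, which equals $\psi_p\circ M^k$ on $\mu_p^k(L_p)$. The last assertion follows because all four maps fix the $z_p$.
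\end{proof}

Below, $\asymp$ denotes comparability with uniform constants. Images of intervals are taken in $\R$, to which the tiles are lifted.

\begin{lemma}\label{lem-tile-geometry}
Let $i\in\{1,2\}$.
\begin{enumerate}
\item The derivative of $T_i$ is bounded below by a constant greater than $1$. The $n$-th tile on either side of $z_p$ has length $\asymp n^{-i-1}$.
\item If each of $I,T_i(I),\dots,T_i^n(I)$ lies in a union of two adjacent tiles, then $T_i^{n+1}$ is quasisymmetric on $I$, uniformly in $n$ and $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) We have $\mu_p^k(t)=t/(1+kc_\pm|t|)$, and $|t|$ is bounded below on $L_p$. As $\psi_p$ has slopes at least $1$, this gives both statements for $T_1$. It also shows that $\log(\mu_p^k)'$ is uniformly Lipschitz on $L_p^\pm$. The slopes of $T_2$ are at least $D$. The interval $p^k.L_p^\pm$ contains $\asymp D^{k/2}$ tiles, of length $\asymp D^{-3k/2}$. For these tiles $n\asymp D^{k/2}$, as required.

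2) Adjacent tiles have comparable lengths by (1). On a tile $L$, we have $T_i'\asymp1/|L|$ unless $T_i$ involves some $\theta_{q,r}$ there. In that case,
$$T_2'(x)\asymp|L|^{-1}\max\big(D^{-r},\,|x-x_L|/|L|\big),$$
where $x_L\in L$ is at distance $\asymp|L|$ from both ends. The weights $\max(\varepsilon,|t|)$ are doubling uniformly in $\varepsilon$. Hence $T_i$ is uniformly quasisymmetric on any two adjacent tiles, and the jumps of $\log T_i'$ at its break-points are bounded. It remains to bound the variation of $\log(T_i^n)'$ on $I$.

Let $W$ be the finite set of points $e'.z_e$ with $e,e'$ ordinary. Let $Z=\{q^j.y: q\in\PP,\ j\geq0,\ y\in W\}$. Inspection of $\psi_q$, $\kappa$ and $\theta_{q,r}$ shows that $T_2$ sends all its break-points, including the ends of tiles, into $Z$. It maps $Z$ into $W$, because the digits after the initial run are all ordinary. It maps $W$ to the fixed points $z_e$ with $e$ ordinary, near which it is affine. The map $T_1$ sends its break-points directly to these fixed points.

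Thus any forward orbit meets at most three break-points, and the jumps of $\log(T_i^n)'$ are uniformly bounded. The map $T_i^n$ sends the jump points in $I$ injectively into $Z\cap T_i^n(I)$ if $i=2$, and into $W\cap T_i^n(I)$ if $i=1$. These sets have boundedly many elements, since $Z$ has boundedly many points in each tile of $T_2$. Between the jumps, $\log(T_2^n)'$ is constant. The continuous part of the variation of $\log(T_1^n)'$ is at most a constant times $\sum_{j\leq n}|T_1^j(I)|$, which is bounded by (1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-cusp}]
Match each ordinary $[e]$ with itself, and match the $n$-th tiles of $T_1$ and $T_2$ on each side of each $z_p$. By expansion, the iterated preimages of $0$ are dense for both maps. The matching gives an order-preserving bijection between these two sets. It extends to a homeomorphism $h$ with $h\circ T_1=T_2\circ h$. By Lemma~\ref{lem-tile-orbits}, only quasisymmetry remains to be proved.

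Let $h_0$ map each tile of $T_1$ affinely onto the matching tile. By Lemma~\ref{lem-tile-geometry}(1), its slope is comparable to the distance to the nearest $z_p$. Hence $h_0$ is quasisymmetric.

Let $J,J'$ be short adjacent intervals of equal length. Take the least $n\geq0$ for which $T_1^n(J\cup J')$ does not lie in two adjacent tiles. By Lemma~\ref{lem-tile-geometry}(2), the adjacent intervals $K=T_1^n(J)$ and $K'=T_1^n(J')$ have comparable lengths. By the same statement for $T_2$, it suffices to show that $|h(K)|\asymp|h(K')|$. This will follow from $|h(K)|\asymp|h_0(K)|$ and the same estimate for $K'$.

Each tile meeting $K\cup K'$ is contained in it, or is adjacent to a tile contained in it. So it has length $O(|K|)$. Enlarge $K$ to an interval $\widehat K$ by completing the tiles that it partly covers. Then $|\widehat K|\asymp|K|$, and
$$|h(K)|\leq|h(\widehat K)|=|h_0(\widehat K)|\asymp|h_0(K)|.$$

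For the lower bound, split $K$ into at most two partial tiles and the closure of a union of whole tiles. One of these parts, $K_1$, has length at least $|K|/3$. If it is the last, then $h(K_1)=h_0(K_1)$. Otherwise $K_1$ occupies a definite fraction of a tile $L$. Then $T_1(K_1)$ has definite length, and so does $h(T_1(K_1))=T_2(h(K_1))$. Since $T_2$ is uniformly quasisymmetric on $h(L)$, we get $|h(K_1)|\asymp|h(L)|\geq|h_0(K_1)|$. In both cases the lower bound follows from $|h_0(K_1)|\asymp|h_0(K)|$.
\end{proof}

\subsection{Orbit equivalence of all lattices}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $A$ be the full covering constructed for Theorem~\ref{thmA}. If $\Gamma$ is cocompact, each of the two grand orbits in $\Gamma z$ contains a cycle, by fullness, and we mark these two cycles. Otherwise we mark the parabolic cycles, of which there is one for each cusp. Apply Lemma~\ref{lem-normal}. The resulting map $A_1$ is piecewise $\Gamma$ and full, and hence regular by Lemma~\ref{lem-regular}.

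In the cocompact case, $A_1$ is quasisymmetrically conjugate to $m_D$ by Theorem~\ref{thm-qs}. Transport the map $B$ of Proposition~\ref{prop-absorb} by this conjugacy. In the other case, $A_1$ is quasisymmetrically conjugate to $M$, and we transport the map $h^{-1}\circ m_D\circ h$ of Proposition~\ref{prop-cusp}. Either way we obtain a covering $A_2$ that is orbit equivalent to $\Gamma$ and quasisymmetrically conjugate to $m_D$. Its germs come from $\Gamma$ outside a finite set.

Change the degree to $d$ by Proposition~\ref{prop-degree}. By compactness, the new map is given on finitely many arcs by branches of maps $A_2^{-n}\circ A_2^m$. So its germs also come from $\Gamma$ outside a finite set, and it is countably piecewise $\Gamma$. The last statement follows by composing the conjugacies obtained for two lattices.
\end{proof}

\section{Conformal matings}\label{sec-mating}

Let $A$ be a piecewise or countably piecewise $\Gamma$ covering, and let $h$ be a homeomorphism with $A(h(z))=h(z^d)$. Let $I_j$ be the pieces, with $A=g_j$ on $I_j$. We take them so short that each $h^{-1}(I_j)$ has angular length at most $\pi/d$. Let $\DD_j\subset\D$ be the closed half-plane with ideal boundary $I_j$. These half-planes are disjoint and locally finite in $\D$. As in \cite[Definition 2.6]{MM23}, the \emph{canonical extension} $\widehat A:\DD=\bigcup\DD_j\to\D$ equals $g_j$ on $\DD_j$.

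\begin{defn}\label{def-mating}
Let $P$ be a polynomial of degree $d$ with connected filled Julia set $\KK$. A \emph{conformal mating} of $A$ and $P$ consists of a homeomorphism $\mathfrak X_P$ of $\hC$, conformal on the interior of $\KK$, and a conformal isomorphism $\mathfrak X_\Gamma:\D\to\hC\setminus\mathfrak X_P(\KK)$, such that
$$F=\mathfrak X_P\circ P\circ\mathfrak X_P^{-1}\ \text{ on }\mathfrak X_P(\KK),\qquad F=\mathfrak X_\Gamma\circ\widehat A\circ\mathfrak X_\Gamma^{-1}\ \text{ on }\mathfrak X_\Gamma(\DD)$$
defines a continuous map that is holomorphic in the interior of its domain.
\end{defn}

Let $\JJ=\partial\KK$ and $\Omega=\hC\setminus\KK$. Let $\varphi:\D\to\Omega$ be a B\"ottcher parametrization, so that $\varphi(z^d)=P(\varphi(z))$. Given a homeomorphic extension $\Phi$ of $h$ to $\overline\D$, put $B=\Phi^{-1}\circ\widehat A\circ\Phi$, and define
$$G=P\ \text{ on }\KK,\qquad G=\varphi\circ B\circ\varphi^{-1}\ \text{ on }\varphi(\Phi^{-1}(\DD)).$$
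Let $\mu$ be the Beltrami coefficient of $\Phi\circ\varphi^{-1}$ on $\Omega$, extended by zero on $\KK$. In both propositions below, $\mathfrak X_P$ solves the Beltrami equation for $\mu$, and $\mathfrak X_\Gamma=\mathfrak X_P\circ\varphi\circ\Phi^{-1}$. Thus $F=\mathfrak X_P\circ G\circ\mathfrak X_P^{-1}$.

\begin{prop}\label{prop-qc-mating}
If $h$ is quasisymmetric, then $A$ and $P$ have a conformal mating in which $\mathfrak X_P$ is quasiconformal and $\bar\partial\mathfrak X_P=0$ almost everywhere on $\KK$.
\end{prop}
\begin{proof}
Let $\Phi$ be the Douady--Earle extension of $h$. It is a quasiconformal diffeomorphism of $\D$, bi-Lipschitz for the hyperbolic metric \cite{DE86}. Write $\approx$ for `at uniformly bounded hyperbolic distance'. We first show that $B(z)\approx z^d$.

Let $c(t)$ be the center of the ideal triangle spanned by a triple $t\subset\bS^1$. As $\Phi$ is bi-Lipschitz, $\Phi(c(t))\approx c(h(t))$. Each point of $\DD_j$ is boundedly close to the center of a triple in $I_j$. So each $z\in\Phi^{-1}(\DD_j)$ satisfies $z\approx c(t)$ for some $t\subset h^{-1}(I_j)$. Since $g_j(h(t))=h(t^d)$, we get $B(z)\approx c(t^d)$. If $t_2$ is the middle point of $t$ and $s$ is the smaller of its two angular gaps, then $c(t)\approx e^{-s}t_2$. Likewise $c(t^d)\approx e^{-ds}t_2^d$. The Schwarz lemma now gives $z^d\approx c(t^d)\approx B(z)$.

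Thus $G$ and $P$ are a bounded hyperbolic distance apart in $\Omega$. By Koebe's estimates, for $w\in\Omega$ near $\JJ$ in the domain of $G$,
$$|G(w)-P(w)|+\dist(G(w),\JJ)=O(\dist(P(w),\JJ))=O(\dist(w,\JJ)),$$
where distances are Euclidean. Hence $G$ is continuous. Its hyperbolic derivative is bounded, so the same estimate shows that its Euclidean derivative is bounded in $\Omega$ near $\JJ$.

Consider a small disk about a point of $\JJ$, contained in the domain of $G$. There $G-P$ is continuous, vanishes on $\KK$, and has bounded derivative off $\KK$. So it is Lipschitz, with derivative zero almost everywhere on $\KK$. It follows that $G$ is quasiregular in the interior of its domain, and that $G^*\mu=\mu$. By the measurable Riemann mapping theorem and Weyl's lemma, $\mathfrak X_P$ exists, $\mathfrak X_\Gamma$ is conformal, and $F$ is holomorphic.
\end{proof}

\begin{prop}\label{prop-david-mating}
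If $A$ is regular and $P$ is hyperbolic, then $A$ and $P$ have a conformal mating.
\end{prop}
\begin{proof}
By \cite[Proposition 2.17]{MM23}, a conjugacy $h$ from $z^d$ to a regular piecewise $\Gamma$ map can be chosen to have an extension $\Phi$ that is a David homeomorphism of $\D$. As $\JJ$ is locally connected, $\varphi$ extends continuously to $\overline\D$. So $G$ is continuous, and it is locally injective at the points of $\JJ$ interior to its domain.

The basin $\Omega$ is a John domain \cite[Theorem VII.3.1]{CG93}. A conformal map from a John domain onto $\D$, followed by a David map, is David \cite[Proposition 2.5(iv)]{LMMN}. So $\mu$ is a David coefficient. Existence and local uniqueness of David solutions \cite[Theorems 20.6.2 and 20.4.19]{AIM09} provide $\mathfrak X_P$, and show that $\mathfrak X_\Gamma$ is conformal and that $F$ is holomorphic off $\mathfrak X_P(\JJ)$. The boundary of a John domain is removable for continuous $W^{1,1}$ functions \cite[Theorem 4]{JS00}. The image of such a set under a David homeomorphism of $\hC$ is locally conformally removable \cite[Theorem 2.7]{LMMN}. Hence $F$ is holomorphic throughout the interior of its domain.
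\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Proposition~\ref{prop-qc-mating} applies to the map of Theorem~\ref{thmC}. If $\Gamma$ is cocompact, it also applies to the map of Theorem~\ref{thmA}, by Lemma~\ref{lem-regular} and Theorem~\ref{thm-qs}. The remaining case is Proposition~\ref{prop-david-mating}.
\end{proof}

\begin{rmk}
The domain of $G$ is a neighborhood of each point of $\JJ$ outside the impressions of the angles $h^{-1}(x)$, where $x$ is an end of a piece or an accumulation point of pieces. If $\JJ$ is locally connected, these impressions are points. In that case $\mathfrak X_\Gamma$ extends to $\overline\D$, with $\mathfrak X_\Gamma\circ h=\mathfrak X_P\circ\varphi$ on $\bS^1$, so the two dynamical systems are glued as in \cite[\S2.3]{MM23}.
\end{rmk}

One combination is not covered by Theorem~\ref{thmD}, and we leave it open.

\begin{qn}
Let $\Gamma$ have a cusp. Can every polynomial with connected Julia set be conformally mated with a mateable map for $\Gamma$, that is, with only finitely many pieces?
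\end{qn}

\end{document}
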